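\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\MME}{MME}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\hl}{\underline h}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{step}{Step}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Prescribed measures of maximal entropy on dendrites]{Exact dendrite maps with prescribed entropy and prescribed measures of maximal entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every transitive map $f$ of the Gehman dendrite is a uniform limit of exact maps whose entropy and whose set of measures of maximal entropy are given in advance. That set may be empty, a point, or any metrizable Choquet simplex. The entropy may be any finite number above $\liminf_{g\to f}\htop(g)$, which is the optimal threshold, and nothing is assumed about the endpoints. The same holds on trees and on dendrites without free arcs. On an arbitrary dendrite it holds for totally transitive maps when the entropy also exceeds $\log 2$, and for all chain transitive maps when the entropy is large. This answers two questions of Oprocha and Tomaszewski. We also answer a question of Baldwin: every dendrite other than a tree carries exact maps of every finite positive entropy.
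\end{abstract}
\maketitle

\section{Introduction}

The variational principle expresses the topological entropy $\htop(f)$ of a continuous map of a compact metric space as the supremum of the entropies of its invariant measures. The measures attaining it, called measures of maximal entropy (MMEs), form a convex set $\MME(f)$ whose extreme points are the ergodic MMEs. In dimension one this set depends on the regularity of the map. A transitive interval map has exactly one MME if it is piecewise monotone \cite{Hof} or $C^\infty$ \cite{Buz}, while a mixing $C^r$ map may have none \cite{Rue}.

On dendrites, most earlier work concerns the value of the entropy. Baldwin \cite{Bal} asked whether every dendrite which is not a tree carries transitive maps of arbitrarily small entropy. \v Spitalsk\'y \cite{Spi} proved this when no subtree contains all free arcs. Kwietniak, Oprocha and Tomaszewski \cite{KOT} constructed mixing maps of every positive entropy on the Gehman dendrite $\G$. As for approximation, Karasov\'a and Vejnar \cite{KV} showed that exact maps are dense among the chain transitive maps of any dendrite. Karasov\'a, Kowalewski and Oprocha \cite{KKO} showed that, when the set of endpoints is closed, a generic chain transitive map is exact and has infinite entropy.

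The result closest to ours is due to Oprocha and Tomaszewski \cite[Theorem 4.1]{OT}. They approximate every transitive map of $\G$ with $f(\End(\G))=\End(\G)$ by a mixing map with a unique MME and by one with no MME. Their construction raises the entropy. They ask whether the theorem extends to dendrites with a discrete set of branch points of bounded order, and whether an approximating map with an MME can have nearly the entropy of $f$ \cite[Questions 5.1 and 5.2]{OT}. Both problems are parts of the following one.

\begin{question}
Which entropies, and which sets of MMEs, occur for mixing maps arbitrarily close to a given transitive dendrite map?
\end{question}

One constraint is clear: the entropy cannot stay below
\[
\hl(f)=\liminf_{g\to f}\htop(g)\le\htop(f).
\]
We show that on $\G$ the whole range above this number is available. Let $\Delta$ be a metrizable Choquet simplex or the empty set. We approximate $f$ by exact maps $g$ with $\htop(g)=h$ and with $\MME(g)$ affinely homeomorphic to $\Delta$ in the following situations.
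\begin{enumerate}
\item For every finite $h>\hl(f)$, if $f$ is a transitive map of $\G$ or of a tree, or a chain transitive map of a dendrite without free arcs.
\item For every finite $h>\max\{\hl(f),\log2\}$, if $f$ is a totally transitive map of any dendrite, or a transitive map of a dendrite whose set of endpoints is closed.
\item For all sufficiently large finite $h$, depending on the precision, if $f$ is a chain transitive map of any dendrite.
\end{enumerate}
In particular the number of ergodic MMEs can be $0,1,2,\dots$, countably infinite, or the continuum. Items (3) and (1) answer the two questions from \cite{OT}. The range in (2) is optimal when $\hl(f)\ge\log2$; we do not know whether $\log 2$ can always be omitted. Our maps are not Markovian in the sense of \cite{OT}. This is unavoidable in general, because Markovian maps preserve the closed set $\End(\G)$, and so do their limits.

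The proof first replaces $f$ by a primitive Markov map of a finite subtree, with entropy below $h$. Here we connect parts of the dynamics by very short loops, which cost almost no entropy. Such perturbations were used in \cite{HKO,KOT}, and our combs come from the low entropy examples in \cite{Ye,Spi}. We then fold this map infinitely often at smaller and smaller scales. Some folds spread it over the whole dendrite, and the others add entropy near a chosen subshift. The latter imitate potentials with a freezing phase transition, as in \cite{Hof77,CKQ}.

Section 2 fixes notation and collects the results we quote. Section 3 studies perturbations of Markov tree maps and their extensions to dendrites. Section 4 contains the main theorem and the answer to Baldwin's question. Section 5 describes what remains open.

\section{Preliminaries}

\subsection{Dendrites}
A \emph{dendrite} is a non-degenerate locally connected continuum containing no simple closed curve. We fix a dendrite $X$ with a convex metric $d$, and use the following standard facts \cite[Chapter X]{Nad}. Two points are joined by a unique arc $[x,y]$, which lies in every connected set containing them. The order $\ord_X(x)$ is the number of components of $X\setminus\{x\}$. Points of order one form the set $\End(X)$. Points of order at least three are \emph{branch points}, and there are countably many. Every continuous map of $X$ has a fixed point.

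For a subcontinuum $Y$, the retraction $r_Y$ sends each point to the nearest point of $Y$. Every subtree is the first term of a finite or infinite increasing sequence of trees with dense union, each obtained from the previous one by attaching an arc at one of its ends.

An arc is \emph{free} if it contains no branch points, except possibly its ends. If $\End(X)$ is closed, every point outside $\End(X)$ has a neighbourhood which is a finite union of free arcs. The \emph{Gehman dendrite} $\G$ is the infinite binary tree compactified by its Cantor set of ends. A map defined on an arc is \emph{monotone} if preimages of points are connected.

\subsection{Notions from topological dynamics}
A map $f$ is \emph{exact} if every nonempty open set is mapped onto $X$ by some iterate. It is \emph{totally transitive} if all its iterates are transitive. It is \emph{chain transitive} if for every $\delta>0$ any two points are joined by a \emph{$\delta$-chain}, that is, a sequence with $d(f(x_j),x_{j+1})<\delta$. Exact maps are mixing, and uniform limits of transitive maps are chain transitive. For entropy we refer to \cite{Wal}. The entropy of an invariant measure $\nu$ is written $h(\nu)$.

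\begin{theorem}[{\cite[Theorem C]{DSS}}]\label{thm:DSS}
Let $f$ be a transitive map of a dendrite $X$ with a free arc. Then $X=D_0\cup\dots\cup D_{m-1}$, where each $D_i$ is the closure of its interior, distinct sets have nowhere dense intersection, $f(D_i)=D_{i+1\bmod m}$, and $f^m|_{D_i}$ is mixing. If $f$ is totally transitive, then $m=1$.
\end{theorem}

\begin{theorem}[\cite{Dow,DS,Kri}]\label{thm:Toep}
Let $\Delta$ be a nonempty metrizable Choquet simplex. Every mixing one-sided shift of finite type with positive entropy contains a subshift $\Omega$ of zero entropy, without periodic points, whose simplex of invariant measures is affinely homeomorphic to $\Delta$. Moreover, for arbitrarily large $p$ there is a clopen subset of $\Omega$ which has mass $1/p$ for every invariant measure.
\end{theorem}

Indeed, Toeplitz subshifts realize every simplex \cite{Dow}, and their entropy can be taken to be zero \cite{DS}. They embed by Krieger's theorem \cite{Kri}, and their odometer factors provide the clopen sets. If $\Delta$ has finitely many extreme points, one can simply use disjoint copies of the period doubling subshift.

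\begin{lemma}\label{lem:trunc}
Let $T\subset X$ be a tree and let $F\colon T\to T$, $G\colon X\to X$ be continuous. If $F$ takes only countably many values on $\{x\in T:F(x)\ne G(x)\}$, then $\htop(F)\le\htop(G)$.
\end{lemma}
\begin{proof}
An ergodic measure of positive entropy for $F$ has no atoms, so it gives this set mass zero. It is therefore $G$-invariant, with the same entropy.
\end{proof}

\begin{lemma}\label{lem:hl}
We have $\hl(f)=\sup_T\htop(r_T\circ f|_T)$, the supremum being over all subtrees $T$ of $X$.
\end{lemma}
\begin{proof}
Where $r_T\circ g\ne g$, the value of $r_T\circ g$ is a branch point of $X$ or an endpoint of $T$. So $\htop(r_T\circ g|_T)\le\htop(g)$ for every $g$. Entropy is lower semicontinuous on tree maps \cite{LM}, which gives ``$\ge$''. The maps $r_T\circ f\circ r_T$ tend to $f$ as $T$ exhausts $X$, which gives ``$\le$''.
\end{proof}

\subsection{Markov maps}
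Let $T$ be a tree and $Q\subset T$ a finite set containing its endpoints and branch points. The closures of the components of $T\setminus Q$ are called \emph{cells}.

\begin{definition}
A continuous map $F\colon T\to T$ with $F(Q)\subset Q$ is \emph{Markov} if every cell either is sent to a point, or splits into finitely many consecutive arcs, each mapped homeomorphically onto a cell. The word formed by these image cells is the \emph{path} of the cell. Paths may backtrack.
\end{definition}

Let $M(A,B)$ count the occurrences of $B$ in the path of $A$, and let $\rho(F)$ be the spectral radius of $M$. Then $\htop(F)=\log\max\{1,\rho(F)\}$; see \cite{ALM,LM}. A cell $A$ \emph{leads to} $B$ if $F^n(A)\supset B$ for some $n\ge1$. A \emph{class} is a maximal set of cells each of which leads to all of them. We call $F$, or a class, \emph{primitive} if its matrix is primitive.

We define Markov maps by giving $F|_Q$ and the paths. The parametrization inside cells is free, and affects neither $M$ nor the images of unions of cells. We have $\rho(F)<\lambda$ if and only if the cells can be given positive lengths $\ell$ so that the path of each $A$ has length less than $\lambda\ell(A)$. We may then take $F$ linear on each cell with respect to $\ell$. Recall also that a $\lambda$-Lipschitz tree map, $\lambda\ge1$, has entropy at most $\log\lambda$.

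\section{Markov dynamics and measures of maximal entropy}

Throughout this section $\lambda>1$.

\subsection{Approximation by Markov maps}

\begin{lemma}\label{lem:markov}
Let $G\colon T\to T$ be a continuous tree map with $\htop(G)<\log\lambda$, let $P\subset T$ be finite and let $\eta>0$. There is a Markov map $F$ with $\rho(F)<\lambda$, $P\subset Q$, $F=G$ on $P$ and $d_{\sup}(F,G)<\eta$, whose cells and their images have diameter less than $\eta$. If $G$ is monotone on an arc with ends in $P$, then so is $F$.
\end{lemma}
\begin{proof}
Take a fine partition $Q_1\supset P$. For each of its cells $[a,b]$, order $[Ga,Gb]$ starting from $Ga$, and put
\[
G_1(x)=\max r_{[Ga,Gb]}\bigl(G([a,x])\bigr),\qquad x\in[a,b].
\]
Then $G_1$ is continuous, equals $G$ on $Q_1$, and is monotone on each cell. Where $G_1\neq G$, its value lies in $Q_1\cup G(Q_1)$ or is taken on a whole arc. By Lemma~\ref{lem:trunc}, $\htop(G_1)<\log\lambda$.

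We now count laps, as in \cite{MS}. For a word $A_0\dots A_{n-1}$ of cells, the cylinder $\bigcap_iG_1^{-i}(A_i)$ is connected and $G_1^n$ is monotone on it. Call the word \emph{essential} if $G_1^n$ is not constant there, and let $c_n$ be the number of essential words of length $n$. Subwords of essential words are essential.

Let $s\ge2$ bound the orders of points of $T$. A point $x$ lies in at most $s$ essential cylinders of length $n$. Indeed, each of them leaves $x$ in a direction in which $G_1^n$ is not constant. Two with the same direction share an arc whose first $n$ images are non-degenerate, so their words coincide. Hence the subshift defined by the essential words is a factor of an at most $s$-to-one extension of a subsystem of $G_1$. It follows that $c_N<\lambda^N$ for some $N$.

Let $Q$ consist of $Q_1$, the ends of all cylinders of length $N$, and the first $N$ images of these points. Choose $\theta\colon T\to T$ which fixes $Q$, maps each cell of $Q$ monotonically onto itself, and sends the finite set $G_1(Q)$ into $Q$. Put $F=\theta\circ G_1$; after reparametrization inside cells it is Markov. It is monotone on the cells of $Q_1$, and follows $G_1$ for $N$ steps at the ends of the cylinders. So $F^N$ maps each cylinder monotonically onto its $G_1^N$-image. Every column sum of $M^N$ is therefore at most $c_N$, and $\rho(F)<\lambda$. The other assertions follow from the construction if $Q_1$ is fine enough.
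\end{proof}

\subsection{Inserting short loops}
Let $F$ be Markov. Fix a class $\E$ with spectral radius greater than one, and a cell $E\in\E$. A set is \emph{expanding} if one of its iterates contains $E$. When cells are subdivided, $E$ keeps its meaning as a set.

A \emph{germ} at $q\in Q$ is a cell with endpoint $q$, oriented away from $q$. If a germ $B$ is not sent to a point, let $DB$ be the first letter of its path, a germ at $F(q)$. We call $B$ \emph{live} if $D^nB$ is defined and expanding for all $n\ge0$.

\begin{lemma}\label{lem:insert}
Let $\rho(F)<\lambda$, let $B$ be a live germ at $F(q)$, and let $A$ be a germ at $q$ different from all $D^nB$, $n\ge0$. There are arbitrarily short initial arcs $J$ of $B$, with $F^k(J)\supset D^kB$ for all large $k$, for which the following is possible. After subdividing some expanding cells at non-periodic points, we can put the loop ``along $J$ and back'' at the start of the path of the germ $A$, keeping $\rho<\lambda$.

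Every new cell has an iterate containing an old cell. The germ $A$ becomes live, and live germs whose $D$-orbit avoids $A$ remain live.
\end{lemma}
\begin{proof}
Make $F$ linear with respect to lengths $\ell$, with all slopes at most $\lambda_1<\lambda$. For a live germ $C$, let $J_n(C)$ be the initial arc which $F^n$ maps homeomorphically onto $D^nC$. The $D$-orbit of $C$ ends in a cycle of expanding cells, and one of them has a path of at least two letters. Hence $\ell(J_n(C))\to0$.

Put $J=J_n(B)$ and add to $Q$ the far ends of the arcs $J_{n-i}(D^iB)$, $0\le i<n$. Each is mapped to the next, and the last into $Q$. Let $A'\subset A$ be the new cell at $q$. A new point can lie in $A$ only as the far end of some $J_j(\bar A)$, where $\bar A$ is the opposite germ, and these arcs decrease with $j$. So $\ell(A')$ is bounded below independently of $n$. For large $n$ we get $\lambda_1\ell(A')+2\ell(J)<\lambda\ell(A')$, and thus $\rho<\lambda$ after the insertion.

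The insertion only enlarges images of cells. The new points are preimages of $Q$, so every new cell eventually covers an old one. The new cell at a live germ $C$ contains $J_j(C)$ for large $j$, so it is expanding. Finally, $DA$ is now the germ of $B$. This proves the remaining assertions.
\end{proof}

\begin{definition}
The set of \emph{active} points is the smallest subset of $Q$ containing
\begin{enumerate}
\item[(i)] every point with a live germ,
\item[(ii)] every point whose image is active,
\item[(iii)] every point $q$ with a $D$-periodic germ $[q,q']$ such that $q'$ is active.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:active}
Suppose that $\rho(F)<\lambda$, that $\E$ is primitive, and that all points of $Q$ are active. Then there is a primitive Markov map $F'$ on a subtree $T'\supset\bigcup\E$ with $1<\rho(F')<\lambda$. It is obtained from $F$ by subdividing at non-periodic points, adding arbitrarily short loops to paths, and restricting to $T'$.
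\end{lemma}
\begin{proof}
As long as some point $q$ of the original set $Q$ has a germ which is not live while $F(q)$ has a live germ, apply Lemma~\ref{lem:insert}. Each application creates a live germ at an original point and destroys none, so the process stops. Let $\mathcal A$ be the set of original points all of whose germs are then live. If $q$ has a live germ, so has $F(q)$, and hence $q\in\mathcal A$. Thus $\mathcal A$ satisfies (i) and (ii).

To check (iii), let $[q,q']$ be a $D$-periodic germ of $F$ with $q'\in\mathcal A$. If a loop is ever inserted at a germ of this cycle, that germ becomes live, and $q\in\mathcal A$ by (ii). Otherwise the cycle persists. Consider the first moment at which one of its cells is expanding; there is one, since $q'\in\mathcal A$. None of its cells has been subdivided yet, and each covers the next. So all are expanding, the germ at $q$ is live, and $q\in\mathcal A$.

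Hence $\mathcal A=Q$ and every original cell is expanding. Every final cell eventually covers an original one, so it is expanding too. Since $\E$ is primitive, all large iterates of $E$ contain $E$. They therefore coincide with one subtree $T'$, on which the final map is primitive.
\end{proof}

\subsection{From a Markov map to an exact dendrite map}

\begin{theorem}\label{thm:real}
Let $F$ be a primitive Markov map of a subtree $T\subset X$ with $\rho(F)>1$. Assume that
\begin{enumerate}
\item[(V)] every periodic point $y\in Q$ with $\ord_X(y)>\ord_T(y)$ has a non-periodic preimage.
\end{enumerate}
Let $\log\rho(F)<h<\infty$ and let $\Delta$ be a metrizable Choquet simplex or empty. Then there is an exact map $g\colon X\to X$ with $\htop(g)=h$ and with $\MME(g)$ affinely homeomorphic to $\Delta$. Moreover, for every $x\in X$ there is a cell $A$ with $r_T(x)\in A$ and $r_T(g(x))\in F(A)$.
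\end{theorem}

\begin{proof}
After subdividing, $F_0=F$ maps every cell homeomorphically onto an arc. We construct primitive Markov maps $F_k$ with the same property, on trees $T_k$ with partitions $Q_k$, and write $r_k=r_{T_k}$. Let $\Sigma_k$ be the one-sided shift of finite type on the cells of $F_k$, with $A\to B$ when $F_k(A)\supset B$.

\smallskip\noindent\emph{Three operations.}
A \emph{refinement} reparametrizes $F_k$ inside cells and puts $Q_{k+1}=F_k^{-1}(Q_k)$. It recodes $\Sigma_k$ by words of length two. With the linear parametrization given by the Perron eigenvector, repeated refinement makes the cells and their images arbitrarily small. We can also make any given $y\in T_k$ a partition point. To do so, refine until the cell of $y$ covers two cells, parametrize so that $y$ is sent to a partition point, and refine again.

A \emph{$q$-fold}, $q$ odd, on a set $U$ of cells splits each $A\in U$ into $q$ cells, mapped onto $F_k(A)$ alternately forwards and backwards.

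A \emph{graft} adds an arc $L$ which meets $T_k$ only in its endpoint $y\in Q_k$. Take a non-periodic $x\in Q_k\cap T$ with $F_k(x)=y$ and a cell $A\subset T$ at $x$. Let $B$ be the cell at $y$ contained in $F_k(A)$. Split $A$, starting from $x$, into $A_1,A_2,A_3$. Let $A_1$ run up $L$, let $A_2$ run down $L$, map $A_3$ onto $F_k(A)$, and map $L$ onto $F_k(B)$.

The \emph{parent} of a cell of $F_{k+1}$ is the cell of $F_k$ containing it, except that the parent of $L$ is $B$. Each operation preserves primitivity, and the parent map induces a factor map $\Sigma_{k+1}\to\Sigma_k$. If $A$ is the parent of $A'$, then
\begin{equation}\label{eq:parent}
r_k(A')\subset A,\qquad r_k(F_{k+1}(A'))\subset F_k(A).
\end{equation}
Also $F_{k+1}=F_k$ on $Q_k$, no new partition point is periodic, and $F_k(T)=T_k$ for all $k$. Hence the point $x$ needed for a graft exists after a refinement. It is given by (V) if $y$ is periodic, and otherwise any preimage of $y$ in $T$ will do.

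Let $\nu'$ be an invariant measure on $\Sigma_{k+1}$ projecting to $\nu$. For a $q$-fold on $U$, a sequence in $\Sigma_{k+1}$ is a sequence in $\Sigma_k$ with a label from $\{1,\dots,q\}$ at each visit to $U$. By the Abramov--Rokhlin formula,
\begin{equation}\label{eq:lift}
h(\nu')\le h(\nu)+\nu(U)\log q .
\end{equation}
Equality holds for exactly one lift, the one with conditionally independent uniform labels. For a graft, \eqref{eq:lift} holds with $q=3$ and $U=\{A\}$, because $L$ occurs exactly after $A_1$ or $A_2$.

\smallskip\noindent\emph{Choice of the operations.}
If $\Delta\ne\emptyset$, take $\Omega\subset\Sigma_0$ from Theorem~\ref{thm:Toep}. If $\Delta=\emptyset$, let $\Omega$ be a periodic orbit. Let $\Lambda_k$ be the preimage of $\Omega$ in $\Sigma_k$. Choose a continuous $u\ge0$ on $\Sigma_0$ which vanishes exactly on $\Omega$ and satisfies $\log\rho(F)+\max u<h$, and regard it as a function on every $\Sigma_k$. We maintain the inequality
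\begin{equation}\label{eq:pressure}
\max\Bigl\{h(\nu)+\int u\,d\nu:\ \nu\text{ invariant on }\Sigma_k\Bigr\}<h .
\end{equation}
We use the following principle. Let $Z\subset\Sigma_k$ be closed and let $U_n$ be the union of the $n$-cylinders meeting $Z$; after refinements $U_n$ is a set of cells. The functions $h(\nu)+\int u\,d\nu+\nu(U_n)\log q$ are upper semicontinuous and decrease with $n$. So their maxima tend to the maximum of
\begin{equation}\label{eq:Z}
h(\nu)+\int u\,d\nu+\nu(Z)\log q .
\end{equation}
If \eqref{eq:Z} is less than $h$ for every ergodic $\nu$ with $\nu(Z)>0$, then by \eqref{eq:lift} an operation on $U_n$ preserves \eqref{eq:pressure} for large $n$.

Fix a sequence of arcs which exhausts $X$ starting from $T$. In round $j=1,2,\dots$ we first refine until all cells and their images have diameter less than $1/j$. Then we graft the next arc, if there is one, and finally we make one fold.

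For the graft, let $Z$ consist of the itinerary of the chosen germ at $x$. This sequence is eventually periodic but not periodic, so it has mass zero for every invariant measure. Hence \eqref{eq:pressure} is preserved if we refine sufficiently before grafting. We also make $A$ so small that no invariant measure on $\Lambda_k$ charges it. This is possible because $\Lambda_k$ has no eventually periodic points when $\Delta\neq\emptyset$, and will carry only one periodic measure when $\Delta=\emptyset$. Thus grafts do not change the invariant measures on $\Lambda_k$.

Suppose $\Delta\ne\emptyset$. Choose clopen sets $Z_j\subset\Omega$ of constant mass $1/p_j$ with $\sum_{j\ge1}(\log3)/p_j=h$. In round $j$ let $Z$ be the preimage of $Z_j$, and make a $3$-fold on $U_n$, with $n$ so large that $U_n\cap\Lambda_k=Z$. An ergodic measure charging $Z$ is carried by $\Lambda_k$. By induction on \eqref{eq:lift}, its value \eqref{eq:Z} is at most $\sum_{i\le j}(\log3)/p_i<h$. So \eqref{eq:pressure} is preserved for large $n$.

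Suppose $\Delta=\emptyset$. As $\Sigma_k$ is mixing, it has a periodic orbit disjoint from $\Lambda_k$, of period $p>j$, on which $u$ has average $\bar u<1/j$. Let $Z$ be one of its points, and let $q$ be the largest odd integer with $\bar u+(\log q)/p<h$. Make a $q$-fold on a small $U_n$ disjoint from $\Lambda_k$. Then \eqref{eq:pressure} is preserved, and the new shift has entropy at least $(\log q)/p\ge h-(1+\log3)/j$.

\smallskip\noindent\emph{The limit shift.}
Let $\Sigma=\varprojlim\Sigma_k$. An invariant measure $\mu$ on $\Sigma$ with projections $\mu_k$ has $h(\mu)=\lim h(\mu_k)$. By \eqref{eq:pressure},
\[
h(\mu)+\int u\,d\mu\le h .
\]
So $\htop(\Sigma)\le h$, and a measure of entropy $h$ projects to $\Omega$. If $\Delta=\emptyset$, then $\htop(\Sigma)=h$, but the only measure projecting to $\Omega$ has entropy zero. If $\Delta\ne\emptyset$ and $\mu_0$ is carried by $\Omega$, then $h(\mu_0)=0$, and $h(\mu)=h$ exactly when equality holds in \eqref{eq:lift} at every fold. Thus each invariant measure on $\Omega$ has exactly one lift of entropy $h$, and this lift depends on it affinely and continuously. In both cases $\htop(\Sigma)=h$ and $\MME(\Sigma)$ is affinely homeomorphic to $\Delta$.

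\smallskip\noindent\emph{The limit map.}
Write $\omega\in\Sigma$ as $(\omega^k)_k$ with $\omega^k=(\omega^k_i)_{i\ge0}\in\Sigma_k$. Since $r_k\to\mathrm{id}$ uniformly, \eqref{eq:parent} shows that the cells $\omega^k_0$ converge to a point $\pi(\omega)$, with $r_k\pi(\omega)\in\omega_0^k$. The map $\pi\colon\Sigma\to X$ is continuous and onto. Both $F_kr_k\pi(\omega)$ and the cell $\omega^k_1$ lie in $F_k(\omega_0^k)$, whose diameter tends to zero uniformly. Hence $F_k\circ r_k$ converges uniformly to a continuous map $g$, and $\pi$ is a factor map onto $(X,g)$. Taking $k=0$ gives the last assertion of the theorem.

We have $g=F_k$ on $Q_k$, so $g(A)\supset F_k(A)$ for every cell $A$ of $F_k$. By primitivity every cell has a $g$-iterate containing $T$. Also $g(T)\supset T_k$ for all $k$, so $g(T)=X$. Every nonempty open set contains a cell, so $g$ is exact.

Suppose that $\pi(\omega)=\pi(\bar\omega)=x$ and $\omega_0^k\ne\bar\omega_0^k$. Then $r_j(x)$ lies in two different cells for every $j\ge k$. A point of a newly grafted arc other than its base lies in only one cell. Hence $r_{j+1}(x)=r_j(x)$ for all $j\ge k$, and $x\in Q_k$. So $\pi$ is injective over the points whose orbits avoid the countable set $\bigcup_kQ_k$.

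If $\mu$ is ergodic and $\pi_*\mu$ charges that set, then $\pi_*\mu$ is carried by a periodic orbit in some $Q_k$. For $j\ge k$, a sequence in $\Sigma_j$ whose cells contain the successive points of this orbit is determined by its first cell and its first point. So $h(\mu)=0$. Consequently $\pi_*$ is an entropy preserving bijection between the ergodic measures of positive entropy of the two systems. It follows that $\htop(g)=h$, and that $\pi_*$ maps $\MME(\Sigma)$ homeomorphically onto $\MME(g)$.
\end{proof}

\section{Main result}

\begin{theorem}\label{thm:main}
Let $f$ be a continuous map of a dendrite $X$ and let $\hl(f)<h<\infty$. Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $f$ is transitive and $X$ is the Gehman dendrite or a tree;
\item[(b)] $f$ is chain transitive and $X$ has no free arcs;
\item[(c)] $h>\log2$, $f$ is transitive, and either $f$ is totally transitive or $\End(X)$ is closed.
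\end{enumerate}
Let $\gamma>0$ and let $\Delta$ be a metrizable Choquet simplex or empty. Then there is an exact map $g\colon X\to X$ such that $d_{\sup}(f,g)<\gamma$, $\htop(g)=h$, and $\MME(g)$ is affinely homeomorphic to $\Delta$.
\end{theorem}

\begin{proof}
Put $\lambda=e^h$ and fix $\delta>0$. Call a quantity \emph{small} if it is bounded by a function of $\delta$ tending to zero with $\delta$. A \emph{model} is a Markov map $F$ on a subtree $T$ such that $\rho(F)<\lambda$, $\sup_xd(x,T)$ is small, and $A$ and $F(A)\cup f(A)$ have small diameter for every cell $A$. By Theorem~\ref{thm:real}, it suffices to find a primitive model with $\rho>1$ which satisfies (V).

Fix a tree $T_*$ with a partition $Q_*$ such that its cells, called \emph{coarse cells}, and the components of $X\setminus T_*$ have diameter less than $\delta$. If $X$ is a tree we take $T_*=X$. If $X=\G$ we take the union of finitely many initial levels. Let $a$ be a fixed point of $f$.

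\begin{step}
Construction of a model with a primitive class $\E$, of spectral radius greater than one, such that
\begin{enumerate}
\item[(P1)] no cell outside $\E$ leads to $\E$;
\item[(P2)] every point of $X$ is at a small distance from a cell of $\E$;
\item[(P3)] $Q_*\cap T\subset Q$, and every coarse cell containing a free arc contains a cell of $\E$.
\end{enumerate}
\end{step}

Suppose first that $X$ has no free arcs. Take a $\delta$-dense $\delta$-chain $x_1,\dots,x_n$ with $x_1=x_2=x_n=a$; it can be as long as we wish. Choose distinct branch points $y_j\in T_*\setminus Q_*$ of $X$ within $2\delta$ of $x_j$, and short arcs $L_j=[y_j,z_j]$ meeting $T_*$ only in $y_j$. By Lemmas~\ref{lem:hl} and~\ref{lem:markov}, approximate $r_{T_*}\circ f|_{T_*}$ by a Markov map $F$ whose partition contains $Q_*$ and all $y_j$. Map $L_j$ onto $[F(y_j),z_{j+1}]$, with indices mod $n$, and add to the path of $L_n$ a detour up and down $L_2$. The arcs $L_j$ form a primitive class whose spectral radius solves $t^n=1+2t$. For large $n$ this is the required model.

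Suppose now that $X$ has a free arc, and take $D_0,\dots,D_{m-1}$ from Theorem~\ref{thm:DSS}. Their indices are read mod $m$. Independently of $\delta$, fix an arc $K$ with $a\notin K$ in the interior of a free arc contained in $D_0$. By mixing, if $U\subset D_i$ is open and nonempty, then for all large $n\equiv-i$ there are $x,y\in U$ with $K$ in the interior of $[f^nx,f^ny]$. In particular $f^{jm}(K)\supset K$ for large $j$. So $S_i=\bigcup_jf^{i+jm}(K)$ is connected and dense in $D_i$, and we may take $x,y\in S_i$.

Choose finitely many such \emph{test arcs} $[x,y]\subset S_i$. We make their union $\delta$-dense, and put one in every coarse cell containing a free arc. We also include three in $K$: two disjoint ones with the same $n$, and one with $n+m$. Let $P\subset\bigcup_iS_i$ be a finite set containing the ends of $K$, the orbit segments of length $n$ of the ends of each test arc, and orbit segments from $K$ to these ends.

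Let $G$ be any continuous map of a tree containing $T_*\cup P\cup f(P)$, with $G=f$ on $P$. Then $G^{jm}(K)\supset K$ for large $j$, so $R_i(G)=\bigcup_jG^{i+jm}(K)$ is connected. It contains the test arcs lying in $S_i$, and every test arc has an iterate containing $K$.

\begin{claim}\label{cl:class}
Let $F$ be a Markov map with these covering properties, for which $K$ and the test arcs are unions of cells. Put $R=\bigcup_nF^n(K)$. The cells of $R$ which have an iterate containing $K$ form a class $\E$ of spectral radius greater than one. Every test arc contains a cell of $\E$, and no other cell of $R$ leads to $\E$. If $F^n(K)\supset K$ for all large $n$, then $\E$ is primitive.
\end{claim}
\begin{proof}
Two disjoint subarcs of $K$ are mapped over $K$ by the same $F^n$. Hence $K$ contains $2^j$ disjoint arcs mapped over $K$ by $F^{jn}$. For large $j$, two of them lie in one cell $E$, which then covers itself twice. The cells of $R$ are those to which $E$ leads. A union of cells has an iterate containing $K$ exactly when one of its cells leads to $E$. The claim follows.
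\end{proof}

If $m=1$, apply Lemma~\ref{lem:markov} to $r_T\circ f|_T$ for a tree $T\supset T_*\cup P\cup f(P)$ and the finite set $P\cup Q_*$. Restricting to $R$ completes Step 1.

Let $m\ge2$, so that $\End(X)$ is closed. The point $a$ lies in every continuum $D_i$. It is not an endpoint, since otherwise $D_0\cap D_1$ would contain a free arc. We may therefore assume from the start that $a\in Q_*$ and that the coarse cells at $a$ are free arcs forming a neighbourhood of $a$.

\begin{claim}
There is a continuous map $G$ of a tree $T\supset T_*\cup P\cup f(P)$, at a small distance from $f$, such that $\htop(G)<\log\lambda$, $G=f$ on $P\cup\{a\}$, and $a\in G^n(K)$ for some $n$.
\end{claim}
\begin{proof}
If $a\in\bigcup_iS_i$, take $G=r_T\circ f|_T$ with $T$ containing an orbit from $K$ to $a$. Otherwise each $D_i$ is the closure of one component of $X\setminus\{a\}$, and contains exactly one coarse cell $I_i$ at $a$. Order $I_i$ away from $a$. Choose arcs $V_i=[a,v_i]\subset I_i$ missing $P\cup f(P)$, so short that $V_i$ and $f(V_{i-1})$ lie in $I_i$ before its test arc. Define $\tilde f(x)=\min f([x,v_i])$ on $V_i$, and $\tilde f=f$ elsewhere. This map is continuous and is monotone on each $V_i$.

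Fix $\lambda_1>1$ with $\hl(f)<\log\lambda_1<\log\lambda$, and a multiple $N$ of $m$ with $\lambda_1<\lambda(1-2\lambda_1^{-N})$. Take $b\in V_0\setminus\{a\}$ with $\tilde f^j(b)\in V_j\setminus\{v_j\}$ for $0\le j\le N$. As $b\in S_0$, there is an $f$-orbit $x_0\in K,x_1,\dots,x_n=b$. Let $T$ contain it. By Lemmas~\ref{lem:trunc} and~\ref{lem:hl}, $r_T\circ\tilde f|_T$ has entropy at most $\hl(f)$. Lemma~\ref{lem:markov} gives a Markov approximation $F$ with $\rho(F)<\lambda_1$ which is monotone on each $V_i$. It agrees with $\tilde f$ on $P$ and at the points $a$, $v_i$, $x_j$ for $j<n$, and $\tilde f^j(b)$ for $j\le N$.

Define lengths by $\ell=\sum_{j\ge0}\lambda_1^{-j}M^jw$, where $w$ is a positive vector which is very small on the cells of $\bigcup_{j<N}F^j([a,b])$ and equals $1$ on the other cells. Taken linear, $F$ is $\lambda_1$-Lipschitz. Since $\ell(V_0)\ge1$ and $F^N$ maps $[a,b]$ monotonically into $V_0$, we get
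\[
\ell([a,b])\le2\lambda_1^{-N}\ell(V_0).
\]
Let $\theta$ collapse $[a,b]$ to $a$, stretch $[b,v_0]$ linearly over $V_0$, and fix the rest of $T$. Then $G=\theta\circ F$ has Lipschitz constant less than $\lambda$ and equals $f$ on $P\cup\{a\}$.

By induction, $x_j\in R_j(G)$ for $j<n$. Indeed, either $G(x_j)=x_{j+1}$, or $x_{j+1}$ lies between $G(x_j)$ and the test arc in $I_{j+1}$, and $R_{j+1}(G)$ is connected. Finally $F(x_{n-1})\in[a,b]$, so $G(x_{n-1})=a$.
\end{proof}

Apply Lemma~\ref{lem:markov} to $G$, keeping its values on $P\cup Q_*$ and along an orbit from $K$ to $a$. Restrict the resulting map $F$ to $R$, which is a tree because every $R_i(F)$ contains $a$. It remains to make $\E$ primitive.

Remove from $R$ the interiors of the cells of $\E$, and let $Y$ be the component containing $a$. Then $F(Y)\subset Y$, and $Y$ lies in the star of coarse cells at $a$. Collapse $Y$ to $a$ and delete its cells from all paths. The quotient is identified with $R$ by a homeomorphism which changes only that star. Now all cells at $a$ belong to $\E$, so all germs at $a$ are live.

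Take $x\neq a$ with $F(x)=a$ and add it to $Q$. Apply Lemma~\ref{lem:insert} twice at a germ at $x$, with a germ $B$ at $a$ and with $DB$. For large $k$ the two inserted arcs cover $D^kB$ after $k$ and $k-1$ steps. Since $E$ leads to the cell at $x$, there are two consecutive integers $n$ with $F^n(E)\supset E$. Hence $F^n(K)\supset K$ for all large $n$, and Claim~\ref{cl:class} completes Step 1.

\begin{step}
Collars and cores.
\end{step}

Remove from $T$ the interiors of the cells of $\E$, and call the components of what remains \emph{cores}. They are subtrees or points. By (P1), $F$ maps each core into a core.

Split each $A\in\E$ into a middle cell and two \emph{collars}, and substitute these in all paths. Give the first collar of $A$ the initial part of the path of $A$, up to and including the first collar occurring in it. Treat the other end symmetrically, and give the rest of the path to the middle cell. The middle cells have the old matrix of $\E$, and from now on $\E$ denotes their class. Their endpoints are called \emph{marked}. The path of a middle cell begins and ends with a middle cell, so each marked point has a live germ.

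Every collar $c$ joins a core to a marked point. Its path runs in the image core and then through exactly one collar $\phi(c)$, ending at the marked point of $\phi(c)$. So we still have a model satisfying (P1) and (P2).

A core is \emph{large} if it contains a coarse cell. Any other core has diameter at most $4\delta$.

\begin{step}
Making all points active.
\end{step}

Every point of $Q$ is marked or is eventually mapped into a periodic cycle of cores $C_0,\dots,C_{p-1}$. We modify $F$ on each such cycle and its collars, keeping (P1), the matrix of $\E$ and the live germs at marked points. The matrix stays block triangular. So in each case we need only check that the modified block has spectral radius less than $\lambda$, and that its points are active.

\smallskip\noindent\emph{Case A. No $C_i$ is large, and there are a $\phi$-cycle of collars and points $a_i\in C_i\cap Q$ such that the marked points of this cycle at $C_i$ lie in different components of $T\setminus\{a_i\}$.}

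Call the arcs from $a_i$ to these marked points \emph{legs}. For $q\in Q\cap C_i$, put $F(q)=F(y)$ if $q$ lies in the same component of $T\setminus\{a_i\}$ as one of these marked points $y$. Otherwise put $F(q)=a_{i+1}$. Map every cell of $C_i$, and every collar at $C_i$, onto the arc between the images of its ends.

The only cells not sent to points are the first cells of the legs and the collars outside the chosen $\phi$-cycle. The first cell of a leg is mapped onto the next leg. Each of those collars covers at most one other such collar. So the spectral radius is at most $1$. Points mapped to marked points are active. Hence $a_i$ is active by (iii), and the remaining points are active by (ii).

\smallskip\noindent\emph{Case B. We have $\lambda>2$, and some core, say $C_0$, is not large.}

Let $y$ be the marked point of a collar at $C_0$. Map all of $C_{p-1}$ to $y$, and map each collar at $C_{p-1}$ onto the arc between the images of its ends. All cells of the cores are now eventually sent to a point, and each collar covers at most two collars. So the spectral radius is at most $2$. All points of the cores fall onto $y$, and are active.

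\smallskip\noindent\emph{Case C. Either all $C_i$ are large, or $X=\G$ and no $C_i$ is contained in $T_*$.}

In the first situation let $W_i$ be the union of the coarse cells in $C_i$. It is a subtree, it is $2\delta$-dense in $C_i$, and by (P3) it contains no free arc. In the second situation let $W_i$ be a single point of $(Q\cap C_i)\setminus T_*$. Replace $F$ on $C_i$ by $r_{W_{i+1}}\circ F\circ r_{W_i}$, and map each collar onto the arc between the images of its ends. This only deletes letters from the paths of core cells, and each collar still covers just one collar, so $\rho<\lambda$. Every point of $Q$ in these cores falls onto a periodic orbit in $\bigcup_iW_i$. We replace each such orbit $w_0,\dots,w_{n-1}$ by a cycle of combs.

Let $N$ be a large power of two. Let $\tau$ be a period doubling cyclic permutation of $\{1,\dots,N\}$, so that its connect-the-dots interval map has zero entropy \cite{ALM}. Choose a cell $A_i$ at $w_i$, inside $\bigcup_jW_j$ in the first situation. Near $w_i$, mark in it points $s^i_1,\dots,s^i_N,w_i'$ in this order, and attach a short arc, a \emph{tooth}, at each $s^i_j$.

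In the first situation this can be done inside $X$, because $A_i$ contains no free arc. In the second, each component of $\G\setminus T_*$ contains a copy of every finite binary tree attached by one edge. So the enlarged tree embeds in $\G$, with $T\cap T_*$ fixed and every branch staying in its component. This moves points by less than $\delta$.

Define the map as follows, with upper indices mod $n$.
\begin{itemize}
\item Send $s^i_j$ to $s^{i+1}_j$ for $i<n-1$, and $s^{n-1}_j$ to $s^0_{\tau(j)}$. Map the cells of the \emph{spine} $[s^i_1,s^i_N]$ onto arcs.
\item Send $w_i$ and $w'_i$ to $s_1^{i+1}$. Give the \emph{end cells} $[w_i,s_1^i]$ and $[s_N^i,w_i']$ paths in the next spine which visit each $s^{i+1}_j$ at an interior time.
\item The rest of $A_i$ keeps the path of $A_i$. Put $[s_1^{i+1},w_{i+1}]$ in front of this path and of the paths of the other old cells at $w_i$.
\item Map each tooth onto the tooth at the image of its base, with one exception. That tooth runs up and down the next tooth, and then along the arc to the nearest marked point. This arc is small by (P2).
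\end{itemize}
The old cells keep their matrix. The spines and end cells lead only to spines, whose spectral radius is $1$. Teeth are covered only by teeth, and their spectral radius is $2^{1/(nN)}$. So we have a model for large $N$. The tips of the teeth fall onto a marked point and are active. The teeth are $D$-periodic germs, so their bases are active by (iii). All other points of these cores fall onto bases.

\smallskip
These cases suffice. In (a) no core is large, by (P3). If $X$ is a tree, each core contains at most one branch point, so Case A applies.

Let $X=\G$. If some core of the cycle lies in $T_*$, it contains at most one branch point and has at most three collars. A $\phi$-cycle has the same number of collars at every $C_i$, and at most three marked points can always be separated by a point of $C_i\cap Q$. So Case A applies. If no core of the cycle lies in $T_*$, Case C applies.

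If $X$ has no free arcs, the cores are $T_*$, treated by Case C, and the points $z_j$, treated by Case A. In the remaining part of (c), Case B or Case C applies.

\begin{step}
Conclusion.
\end{step}

Lemma~\ref{lem:active} gives a primitive model on a tree $T'\supset\bigcup\E$ with $\rho>1$. We check (V), first at branch points of $T'$. In (a) they have the same order in $T'$ as in $X$. For $\G$ this order is three, and for a tree $T'$ contains a cell of $\E$ in every coarse cell.

In the other cases, every periodic branch point is a base $s^{i+1}_j$ from Case C. Then $T'$ contains a base on the $i$-th spine. Since $T'$ is connected and contains $\bigcup\E$, it contains one of the two end cells next to that spine. An interior point of this cell is a preimage of $s^{i+1}_j$, and it is not periodic.

Finally, move every partition point of order two in $T'$ slightly, to a point of order two in $X$, and prolong every terminal cell to an endpoint of $X$. The result is a primitive model satisfying (V). For sufficiently small $\delta$, Theorem~\ref{thm:real} gives the required map.
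\end{proof}

If the entropy is allowed to be large, no hypothesis is needed beyond the necessary one.

\begin{theorem}\label{thm:chain}
Let $f$ be a chain transitive map of any dendrite $X$ and let $\gamma>0$. There is $h_0$ such that the conclusion of Theorem~\ref{thm:main} holds for every finite $h>h_0$ and every $\Delta$.
\end{theorem}
\begin{proof}
Take $\delta$, $T_*$ and $Q_*$ as before, and let $\eta$ bound $d(fx,fy)$ for $d(x,y)\le\delta$. For $q\in Q_*$ let $F(q)$ be an end of a cell containing $r_{T_*}f(q)$. The cells meeting the $(\eta+2\delta)$-neighbourhood of $f(A)$ form a subtree. Give $A$ a path in this subtree which runs through each of its cells at least three times.

Every $\delta$-chain yields a path in the graph of $F$, and a cell containing $r_{T_*}(a)$, with $a$ a fixed point, covers itself. So $F$ is primitive and $\rho(F)>1$. Every point of $Q_*$ has a preimage in the interior of a cell, so (V) holds. Apply Theorem~\ref{thm:real} with small $\delta$ and $h_0=\log\rho(F)$.
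\end{proof}

The same tools answer Baldwin's question.

\begin{theorem}\label{thm:baldwin}
Let $X$ be a dendrite which is not a tree, let $0<h<\infty$, and let $\Delta$ be a metrizable Choquet simplex or empty. Then $X$ carries an exact map $g$ with $\htop(g)=h$ and with $\MME(g)$ affinely homeomorphic to $\Delta$.
\end{theorem}
\begin{proof}
For every $N=2^k$, the dendrite $X$ contains a star or a comb with $N$ teeth \cite{Spi}. We regard a star as a comb whose spine is a point. Permute the bases by $\tau$ as in Case C, map the cells of the spine onto arcs, and number the teeth $t_1,\dots,t_N$ along the cycle. Map $t_j$ onto $t_{j+1}$ for $j<N$. Give $t_N$ a closed path which runs up and down $t_1$, up and down $t_2$, and twice over the whole spine.

The teeth form a primitive class whose spectral radius solves $t^N=2+2t$. So $\rho<e^h$ for large $N$. The bases have live germs and the tips fall onto bases, so all points are active. The periodic partition points are the bases, and each has a preimage in the interior of $t_N$. Lemma~\ref{lem:active} and Theorem~\ref{thm:real} finish the proof.
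\end{proof}

\section{Discussion of the results}

By the definition of $\hl(f)$, the threshold in Theorem~\ref{thm:main} cannot be lowered. The value $h=\hl(f)$ cannot be added in general. There is a transitive interval map of entropy $\frac12\log2$, while every mixing interval map has larger entropy; see \cite{ALM}. Chain transitivity would not suffice in (a), as the identity of the interval shows.

For $f$ of finite entropy, Theorem~\ref{thm:main}(a) gives exact maps of $\G$ close to $f$, with a unique MME and with entropy as close to $\htop(f)$ as we wish. For $f$ of infinite entropy, start from the map $F$ in Theorem~\ref{thm:chain}, drop \eqref{eq:pressure}, and fold with $\sum_j1/p_j=\infty$. Lifting an ergodic measure on $\Omega$ with independent uniform labels gives an ergodic measure of infinite entropy. So \cite[Question 5.2]{OT} has a positive answer in this case as well.

We have not obtained the optimal range on every dendrite. The constant $\log2$ enters only in Case B. That case is needed when a cycle of cores permutes four or more directions which do not meet at one point, and there is no room to attach combs. The hypothesis on $f$ or $\End(X)$ in (c) is used only in Step 1, to join the sets $D_i$ at their common fixed point.

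\begin{question}
Does the conclusion of Theorem~\ref{thm:main} hold for every transitive map of every dendrite and every finite $h>\hl(f)$?
\end{question}

\end{document}
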